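# Valid cross-validation intervals beyond $o(n^{-1/2})$ stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyengar, Lam and Wang showed that the usual leave-one-out interval covers the risk of a trained model when deleting one observation changes predictions by $o(n^{-1/2})$. This is a condition on the Hilbert–Schmidt norm of an influence kernel. We replace it by a condition on the operator norm, together with two tail conditions. In this strictly larger class we find the limiting coverage of the usual interval, which can be below the nominal level, and show that a leave-two-out correction restores it. We verify the conditions for smooth regularized M-estimators whose dimension is proportional to the sample size, with any sub-Gaussian design and no model for the response. We also verify them for nearest-neighbor rules under any distribution.

## 1. Background

Let $Z_0,Z_1,\dots$ be i.i.d. with law $P$. For a finite index set $S$, let $L_S(z)$ be the loss at $z$ of the model trained on $(Z_j)_{j\in S}$. We assume it is jointly measurable, square integrable and symmetric in the training points. Both $P$ and the learner may depend on $n$. Put
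$$R_S=\int L_S\,dP,\qquad \xi_S=L_S-R_S .$$
The target is $R=R_{[n]}$, the risk of the model trained on all the data.

Split $[n]$ into $K$ equal folds, where $2\le K\le n$ may depend on $n$. Let $S_i$ be the complement of the fold containing $i$. Let $\hat A_K$ and $\hat\sigma_K$ be the empirical mean and standard deviation of the $n$ losses $L_{S_i}(Z_i)$. The usual interval is
$$I_K=[\hat A_K\pm\zeta\hat\sigma_K/\sqrt n],\qquad \zeta=\Phi^{-1}(1-\alpha/2).$$
Leave-one-out cross-validation (LOOCV) is the case $K=n$. The plug-in quantities $\hat A_{\rm pl},\hat\sigma_{\rm pl},I_{\rm pl}$ use $L_{[n]}(Z_i)$ instead. Call an interval *exact* if it contains $R$ with probability tending to $1-\alpha$.

### Best previous results

Iyengar, Lam and Wang [1, Theorem 2] treat bounded smooth losses and certain parametric and locally weighted learners converging at rate $n^{-\gamma}$. They conclude that $I_n$ is always exact, that $I_K$ with fixed $K$ is exact if and only if $\gamma>1/4$, and that $I_{\rm pl}$ is exact if and only if an in-sample stability coefficient $\beta_n$ is $o(n^{-1/2})$. Throughout, they assume a stability condition which implies
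$$n\,E\big(L_{[n]}(Z_0)-L_{[n-1]}(Z_0)\big)^2\to0. \tag{1}$$
They leave open the relaxation of stability (§6) and the construction of valid intervals in proportional dimension, even for linear models (Appendix H.2). The limit theorems in [2, 3, 4] use conditions of the same strength as (1).

Beyond (1), the closest results are these.

* Fava [5] proves a central limit theorem for cross-fitting, including LOOCV, with nonvanishing correlation between folds. He assumes that certain conditional covariances between fold estimators decorrelate. His feasible interval (Theorem 3 there) uses two folds and covers the average risk of the two half-sample models. It also assumes that his resampling statistic concentrates.
* O'Connell and Speiser [6] give an exact variance identity and a normal limit about the *expected* risk.
* In proportional dimension, Rahnama Rad, Zhou and Maleki [7] bound the mean squared error of LOOCV by $O(1/n)$. Bates, Hastie and Tibshirani [8] document undercoverage of cross-validation intervals.
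* Park and Lee [9] obtain exact single-fit intervals in proportional dimension for unpenalized, correctly specified logistic regression with Gaussian or certain structured designs. They show that a variance correction is needed there. Their results under misspecification require dimension $o(n^{2/3})$ or a bounded feature norm.

### What is new

A normal limit with a corrected variance is thus known under an abstract decorrelation hypothesis. We obtain a *feasible exact interval for the full-data risk* from conditions on the learner's influence kernel, with no concentration hypothesis (Theorem 1). For bounded losses our conditions are strictly weaker than (1). They require no smoothness, convergence rate or limiting model, and we do not claim that they contain those of [5].

Theorem 2 answers the proportional-dimension question of [1] for smooth strongly convex M-estimators, allowing misspecification, dependent coordinates and more features than observations. Theorem 3 treats nearest-neighbor rules.

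## 2. Results

Let $E_j$ integrate out $Z_j$, and put $\nabla_j=I-E_j$. These are commuting orthogonal projections on $L^2$. A kernel is *canonical* if it has mean zero in each variable. Constants $C$ may change from line to line and do not depend on $n$.

The *influence kernel* $\Delta_S(z,z')$ is the change in $L_S(z)$ when $z'$ is added to the training set. We regard it as an integral operator on $L^2(P)$. Condition (1) says that $nE\|\Delta_{[n-1]}\|_{\rm HS}^2\to0$.

For a training size $N\in[n/2,n]$, write
$$\xi=\xi_{[N]}(Z_0),\quad \sigma^2=E\xi^2,\quad \Delta=\Delta_{\{2,\dots,N\}},\quad \nu=\int\Delta(z,Z_1)^2P(dz).$$
The Hoeffding decomposition is $\xi=\sum_{T\subseteq[N]}h_{|T|}(Z_0;Z_T)$, where $h_k$ is canonical in all $k+1$ variables and symmetric in the last $k$. Put $w_k=\binom Nk\|h_k\|_2^2$, so that $\sigma^2=\sum_kw_k$.

**Definition.** The learner is *spectrally stable at size $N$* if $\sigma=O(1)$ and:

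* **(S1)** $nE\|\Delta\|_{\rm op}^2\to0$.
* **(S2)** $\lim_{M\to\infty}\limsup_n\sum_{k>M}kw_k=0$.
* **(S3)** For every $\varepsilon>0$, $E[\xi^2 1\{\xi^2>\varepsilon n\}]\to0$ and $nE[\nu1\{\nu>\varepsilon\}]\to0$.

The projection $\nabla_0\nabla_1$ kills both $R_{[N]}$ and $L_{\{2,\dots,N\}}(Z_0)$. Hence
$$\nabla_1\xi=\nabla_0\nabla_1\Delta(Z_0,Z_1),\qquad \sum_kkw_k=NE(\nabla_1\xi)^2\le nE\|\Delta\|_{\rm HS}^2. \tag{2}$$
So a bounded loss satisfying (1) at size $N$ is spectrally stable.

More generally, let $\Delta^{(2)}=(L_{[N]}-L_{[N]\setminus\{1\}}-L_{[N]\setminus\{2\}}+L_{[N]\setminus\{1,2\}})(Z_0)$. Then $\sum_kk(k-1)w_k\le N^2E(\Delta^{(2)})^2$, so (S2) and (S3) follow from
$$E(\Delta^{(2)})^2=O(n^{-2}),\qquad E\xi^4=o(n),\qquad E\nu^2=o(1/n). \tag{3}$$

### The general theorem

Take $N=n-n/K$, and define
$$\bar R_K=\frac1n\sum_iR_{S_i},\qquad W=\sqrt n(\hat A_K-\bar R_K),\qquad s^2=EW^2,\qquad \rho=s^2-\sigma^2 .$$
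For $i\ne j$, put $\Delta_{ij}=L_{[n]\setminus\{i\}}(Z_i)-L_{[n]\setminus\{i,j\}}(Z_i)$. The corrected interval is
$$J=\Big[\hat A_n\pm\zeta\sqrt{(\hat\sigma_n^2+\hat\rho)_+/n}\Big],\qquad \hat\rho=\frac1n\sum_{i\ne j}\Delta_{ij}\Delta_{ji}.$$

**Theorem 1.** Suppose the learner is spectrally stable at size $N=n-n/K$, and $\liminf s>0$.

**(a)** $W/s\Rightarrow\mathcal N(0,1)$ and $\hat\sigma_K-\sigma=o_P(1)$.

**(b)** Let $K=n$, and suppose (S1) also holds at size $n$. Then $E|\hat\rho-\rho|\to0$, and
$$P(R\in J)\to1-\alpha,\qquad P(R\in I_n)=2\Phi\Big(\frac{\zeta\sigma}{\sqrt{\sigma^2+\rho}}\Big)-1+o(1).$$
In particular, $I_n$ is exact if and only if $\rho\to0$.

**(c)** If $\sqrt n(\bar R_K-R)=b_n+o_P(1)$ with $b_n$ deterministic, then
$$P(R\in I_K)=\Phi\Big(\frac{\zeta\sigma-b_n}{s}\Big)-\Phi\Big(\frac{-\zeta\sigma-b_n}{s}\Big)+o(1).$$
If $\sqrt n|\bar R_K-R|\to\infty$ in probability, the coverage tends to zero. In the setting of (b), both statements hold for $I_{\rm pl}$ with $\hat A_{\rm pl}-\hat A_n$ in place of $\bar R_K-R$, provided $E(L_{[n]}(Z_1)-L_{[n]\setminus\{1\}}(Z_1))^2\to0$.

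We will see that $|\rho|\le\sum_kkw_k$, so $\rho\to0$ under (1). For symmetric learners with nondegenerate variance, the exactness statements about $R$ in [1, Theorem 2] are therefore the case $\rho\to0$, $b_n=0$.

Nondegeneracy can be checked through the first Hoeffding projection of $W$, which gives $s^2\ge w_0=\operatorname{Var}E[L_{[N]}(Z_0)\mid Z_0]$. For the loss $(y-t)^2$ and any learner, this is at least $E\inf_t\operatorname{Var}((Y-t)^2\mid X)$.

### Proportional dimension

Write $U=O_*(a_n)$ if $\limsup_n\|U\|_b/a_n<\infty$ for every finite $b$. Let $Z=(X,Y)$ with $X\in\mathbb R^p$, and put $x=X/\sqrt n$. Consider
$$F_S(\theta)=\sum_{i\in S}\phi(\langle x_i,\theta\rangle,Y_i)+\sum_{j=1}^p\psi(\theta_j),\qquad \theta_S=\arg\min F_S,\qquad L_S(Z)=\ell(\langle x,\theta_S\rangle,Y).$$
Primes denote derivatives in the first argument. Assume:

* **(M1)** $p\le Cn$, and $E\exp(\langle X,v\rangle^2/C)\le2$ for every unit vector $v$.
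* **(M2)** $\phi(\cdot,y)$ and $\psi$ are convex and $C^3$, $\psi'(0)=0$, and $\ell(\cdot,y)$ is $C^2$. The derivatives $\phi'',\phi''',\psi'',\psi''',\ell''$ are bounded by $C$. The variables $\phi'(0,Y),\ell(0,Y),\ell'(0,Y)$ are $O_*(1)$.
* **(M3)** $F_{[n-3]}$ is $\mu$-strongly convex, with $1/\mu=O_*(1)$.

This includes ridge regression with $Y=O_*(1)$ and ridge-penalized logistic regression, with $\psi(t)=\lambda t^2/2$ for any fixed $\lambda>0$.

**Theorem 2.** Assume (M1)–(M3), and take $K=n$.

**(a)** The learner is spectrally stable at sizes $n-1$ and $n$, and $\liminf\rho\ge0$. If $\liminf s>0$, then $J$ is exact.

**(b)** Suppose $\ell=\phi$ and $E|X|^2\ge cn$ for some $c>0$. Suppose also that for each $T$ there is $c_T>0$ with $\inf_{|t|\le T}E[\phi'(t,Y)^2\mid X]\ge c_T$ almost surely. Then $\liminf\rho>0$. Hence $J$ is exact, while
$$\limsup P(R\in I_n)<1-\alpha.$$

**(c)** One fit suffices. Let $\hat\theta=\theta_{[n]}$ and $\mathcal T_S(\vartheta)=\vartheta-[\nabla^2F_S(\hat\theta)]^{-1}\nabla F_S(\vartheta)$. Exactness in (a) and (b) persists if each deleted fit $\theta_S$ is replaced by $\mathcal T_S(\mathcal T_S(\hat\theta))$. One may also replace $\hat\rho$ by the average of $(n-1)\Delta_{ij}\Delta_{ji}$ over $B\to\infty$ independent uniformly chosen pairs.

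**(d)** For least squares in a Gaussian linear model with nonsingular centered Gaussian design, squared test loss and $p/n\to\kappa\in(0,1)$, the interval $J$ is exact and
$$P(R\in I_n)\to2\Phi\Big(\zeta\sqrt{\tfrac{1-\kappa}{1+\kappa}}\Big)-1 .$$

The last condition in (b) always holds for logistic loss, and holds for squared loss when $\operatorname{Var}(Y\mid X)\ge c$. With $B=n$, part (c) needs one matrix inversion and $O(n^3)$ arithmetic operations, by the Woodbury formula.

For $\kappa=2/3$ and nominal level 90%, the limit in (d) is $0.538$. The simulations in [1, Appendix H.2], for weakly penalized ridge at this ratio, gave $0.59$, $0.51$ and $0.58$.

### Nearest neighbors

Let $Z=(X,Y,U)$, where $X\in\mathbb R^d$ and $U$ is an independent uniform tie-breaker. For a query $(x,y,u)$, order the training points lexicographically by $(|X_j-x|,|U_j-u|)$.

**Theorem 3.** Fix $k$ and $d$. Suppose $L_S(z)$ is a uniformly bounded function of $z$ and its $k$ nearest training points. For every distribution of $(X,Y)$, the learner is spectrally stable at every size $N\in[n/2,n]$. Hence $J$ is exact whenever $\liminf s>0$.

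The correction is needed. For 1-nearest-neighbor regression with squared loss, $X$ uniform on $[0,1]$ and $Y$ an independent fair sign, $P(R\in I_n)\to2\Phi(\zeta\sqrt{3/5})-1$.

Appendix B.4 of [1] states that the 1-nearest-neighbor rule satisfies their stability assumption. That computation squares the probability of a cell. The root mean square change in prediction is in fact of order $n^{-1/2}$.

## 3. Three lemmas on canonical kernels

The use of contractions for normal limits follows de Jong [10] and Döbler–Peccati [11]. The contrast between operator and Hilbert–Schmidt norms also underlies Chatterjee's second-order Poincaré inequalities [12].

All index tuples below have distinct entries in $[n]$. If $u$ is canonical of order $p$, terms on different index sets are orthogonal, so
$$E\Big(\sum_Ic_Iu(Z_I)\Big)^2\le p!\,\|u\|_2^2\sum_Ic_I^2. \tag{4}$$

Call a sequence of canonical kernels $f$ of fixed order *diffuse* if:

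* **(D1)** $\|f\|_2=O(1)$.
* **(D2)** For each nonempty proper subset $A$ of the variables,
$$\|f\|_A:=\sup_{\|a\|_2,\|b\|_2\le1}|E[f\,a(Z_A)b(Z_{A^c})]|\to0.$$
* **(D3)** For each nonempty $A$ and each $\varepsilon>0$, the variable $f_A=E[f^2\mid Z_A]$ satisfies $E[f_A1\{f_A>\varepsilon n^{|A|}\}]\to0$.

The main point is that the single operator norm in (S1) controls every splitting of every Hoeffding kernel.

**Lemma 1.** Under spectral stability, $f=n^{k/2}h_k$ is diffuse for each fixed $k$.

*Proof.* (D1) follows from $w_k\le\sigma^2$ and $N\ge n/2$.

*(D2).* Label the variables $0,\dots,k$. By symmetry, assume $0\in A$ and $1\in A^c$. Since $h_k$ is canonical, we may replace $a,b$ by their canonical projections. Choose disjoint sets $J_2,\dots,J_k\subseteq\{2,\dots,N\}$ of size $m=\lfloor(N-1)/k\rfloor$. Define
$$\hat a(z)=m^{-(|A|-1)/2}\sum a\big(z,(Z_{j_t})_{t\in A\setminus\{0\}}\big),\qquad \hat b(z')=m^{-(|A^c|-1)/2}\sum b\big(z',(Z_{j_t})_{t\in A^c\setminus\{1\}}\big),$$
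where each $j_t$ ranges over $J_t$.

These are independent random elements of $L^2(P)$. By orthogonality, $E\|\hat a\|^2\le1$ and $E\|\hat b\|^2\le1$. Each of the $m^{k-1}$ terms of $\hat a(Z_0)\hat b(Z_1)$ is canonical in $k+1$ distinct variables, including $Z_0$ and $Z_1$. By (2), the Hoeffding component of $\Delta(Z_0,Z_1)$ on those variables is $h_k$. Therefore
$$m^{(k-1)/2}|E[h_k\,ab]|=|E\langle\hat a,\Delta\hat b\rangle|\le E\big[\|\Delta\|_{\rm op}\|\hat a\|\|\hat b\|\big]\le(E\|\Delta\|_{\rm op}^2)^{1/2}.$$
Thus $\|f\|_A^2\le CnE\|\Delta\|_{\rm op}^2\to0$.

*(D3).* Let $G$ be a symmetric Hilbert-valued function of $r$ i.i.d. variables with $\|G\|\le b$, and let $g_l$ be its $l$th Hoeffding kernel. For $j\le l$,
$$E[\|g_l\|^2\mid Z_1,\dots,Z_j]\le4^jb^2\Big/\binom{r-j}{l-j}. \tag{5}$$
Indeed, $\nabla_1\cdots\nabla_jG$ is bounded by $2^jb$. With $Z_1,\dots,Z_j$ frozen, its $(l-j)$th kernel is $g_l(Z_1,\dots,Z_j,\cdot)$, so (5) is Bessel's inequality.

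We claim that for each $\delta>0$ there is a splitting $f=f'+f''$ with
$$f'_A\le C\delta n^{|A|},\qquad \|f''\|_2\to0, \tag{6}$$
where $C$ does not depend on $\delta$.

If $0\in A$, split $\xi$ according to whether $\xi^2\le\delta n$. Take the $k$th Hoeffding kernels of the two parts in the training variables, and multiply by $n^{k/2}$. The first bound is (5) with $Z_0$ frozen and $j=|A|-1$. Bessel's inequality gives $\|f''\|_2^2\le CE[\xi^21\{\xi^2>\delta n\}]\to0$.

If $0\notin A$, assume $1\in A$. Split $\Delta(Z_0,Z_1)$ according to whether $\nu\le\delta$. Apply $\nabla_0\nabla_1$, take the $(k-1)$th kernels in $Z_2,\dots,Z_N$, and multiply by $n^{k/2}$. By (2), the results sum to $f$. After applying $\nabla_0\nabla_1$, the first part has $L^2(P)$ norm at most $2\sqrt\delta$ as a function of $Z_0$. So (5), with $Z_1$ frozen, $l=k-1$ and $j=|A|-1$, gives the first bound. Bessel's inequality gives $\|f''\|_2^2\le CnE[\nu1\{\nu>\delta\}]\to0$. This proves (6).

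Now $f_A\le2C\delta n^{|A|}+2f''_A$. Choose $\delta$ with $4C\delta\le\varepsilon$. On $\{f_A>\varepsilon n^{|A|}\}$ we then have $f_A\le4f''_A$, which proves (D3). ∎

**Lemma 2.** Let $f,g$ be diffuse of orders $p,q$. Let $c(I,I')$ be uniformly bounded deterministic weights that vanish unless $I$ and $I'$ share an entry. Then
$$Q=n^{-(p+q)/2}\sum_{I,I'}c(I,I')f(Z_I)g(Z_{I'})$$
satisfies $E|Q-EQ|\to0$.

*Proof.* There are finitely many overlap patterns, so fix one. After permuting arguments, the shared variables are the first $r\ge1$. Put $m=p+q-2r$ and
$$u(x)=f(x,\cdot)\otimes g(x,\cdot)\in L^2(P^m).$$
For almost every $x$, this is canonical in its $m$ free variables. We have $Q=Q[u]$, where
$$Q[u]=n^{-r-m/2}\sum_{U,V}c(U,V)\,u(Z_U)(Z_V)$$
and $U,V$ are disjoint tuples of lengths $r,m$. Conditioning on $Z_U$ and applying (4) to the sum over $V$ gives
$$E|Q[v]|\le C\,E\|v(Z_{[r]})\| \tag{7}$$
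for every $v$ with canonical values.

For nonempty $A\subseteq[r]$, put $\omega_A=(f_A+g_A)/2$. Then $\|u\|\le\omega_{[r]}$ and $E[\omega_{[r]}\mid Z_A]=\omega_A$. Fix $\varepsilon>0$. Let $u'$ equal $u$ where $\omega_A\le\varepsilon n^{|A|}$ for all such $A$, and zero elsewhere. By (D3),
$$E\|u-u'\|\le\sum_AE[\omega_A1\{\omega_A>\varepsilon n^{|A|}\}]\to0.$$
So $E|Q-Q[u']|\to0$ by (7).

Write the Hoeffding decomposition of $u'$ in the shared variables as $\sum_{A\subseteq[r]}u_A$. Each $u_A$ is a canonical kernel of order $|A|+m$. Summing out the unused indices produces weights of size $O(n^{r-|A|})$. Thus (4) gives
$$EQ[u_A]^2\le Cn^{-|A|}E\|u_A\|^2.$$
For $A\neq\emptyset$ this is at most $C\varepsilon$, because
$$E\|u_A\|^2\le E\|E[u'\mid Z_A]\|^2\le E[\omega_A^21\{\omega_A\le\varepsilon n^{|A|}\}]\le C\varepsilon n^{|A|}.$$

It remains to treat $u_\emptyset=Eu'$. If $m=0$, then $Q[u_\emptyset]$ is deterministic. If $m>0$, assume without loss of generality that $p>r$. View $f$ and $g$ as operators from functions of their free variables to functions of the shared variables. Then $Eu$ is the kernel of $f^*g$, so (D2) gives
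$$\|u_\emptyset\|\le\|Eu\|+o(1)\le\|f\|_{[r]}\|g\|_2+o(1)\to0.$$

In both cases $Q$ is within $C\sqrt\varepsilon+o(1)$ of a constant in $L^1$. Let $\varepsilon\downarrow0$. ∎

**Lemma 3.** Let $T=\sum_pn^{-p/2}\sum_Ic_p(I)f_p(Z_I)$, where $p\ge1$ ranges over a fixed finite set, $f_p$ is diffuse of order $p$, and the weights are deterministic and uniformly bounded. If $ET^2\to v$, then $T\Rightarrow\mathcal N(0,v)$.

*Proof.* The case $v=0$ is trivial. Let $D_t$ collect the terms with $\max I=t$. These are martingale differences, and $ED_t^2\le C/n$ by (4).

For any deterministic $\Lambda_n\subseteq[n]$, Lemma 2 shows that $\sum_{t\in\Lambda_n}(D_t^2-ED_t^2)\to0$ in $L^1$. In particular, $\sum_tD_t^2\to v$. Splitting $[n]$ into $m$ nearly equal blocks also gives $\limsup E\max_tD_t^2\le C/m$. Since $m$ is arbitrary, $E\max_tD_t^2\to0$.

McLeish's theorem [13, Theorem 2.3] states that a martingale difference array has an asymptotically $\mathcal N(0,v)$ sum if $\sum_tD_t^2\to v$ in probability and $\max_t|D_t|$ is bounded in $L^2$ and tends to zero in probability. ∎

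## 4. Proof of Theorem 1

Write $\xi_i=\xi_{S_i}(Z_i)$, so that $W=n^{-1/2}\sum_i\xi_i$.

**Variance identity.** If $E_i\eta_i=0$ for each $i$, then $\eta_i=\nabla_i\eta_i$, and commutation of the projections gives
$$E\Big(\sum_i\eta_i\Big)^2=\sum_iE\eta_i^2+\sum_{i\ne j}E[(\nabla_j\eta_i)(\nabla_i\eta_j)]. \tag{8}$$
This is the discrete Skorokhod isometry. Its Gaussian form underlies the variance estimators of Bellec and Zhang [14]. Define
$$V_1=\frac1n\sum_i\xi_i^2,\qquad V_2=\frac1n\sum_{i\ne j}(\nabla_j\xi_i)(\nabla_i\xi_j).$$
Then $EV_1=\sigma^2$ and $EV_2=\rho$. Cauchy–Schwarz gives $|\rho|\le\sum_kkw_k$, which is $O(1)$ by (S2) and $\sigma=O(1)$. In particular, $s=O(1)$.

**Normality.** Let $\xi_i^M$ retain the Hoeffding terms with $k\le M$. Define $W^M,V_1^M,V_2^M$ from these, and put $t_M=\sum_{k>M}(k+1)w_k$. By (8) and Cauchy–Schwarz,
$$E(W-W^M)^2\le t_M,\qquad E|V_a-V_a^M|\le C\sqrt{t_M}\quad(a=1,2). \tag{9}$$
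By (S2), $\lim_M\limsup_nt_M=0$.

With $f_k=n^{k/2}h_k$,
$$W^M=\sum_{k\le M}n^{-(k+1)/2}\sum_i\ \sum_{T\subseteq S_i,\,|T|=k}f_k(Z_i;Z_T).$$
Lemmas 1 and 3 apply along any subsequence on which $E(W^M)^2$ converges. Together with (9), this yields $Ee^{\mathrm iuW}-e^{-u^2s^2/2}\to0$ for each real $u$. Since $s$ is bounded above and away from zero, $W/s\Rightarrow\mathcal N(0,1)$.

**The quadratic terms.** Both $V_1^M$ and $V_2^M$ are finite sums of statistics of the form in Lemma 2. In $V_1^M$, the tuples $(i,T)$ and $(i,T')$ share $i$. In $V_2^M$, the tuples $(i,T)$ and $(j,T')$ satisfy $j\in T$ and $i\in T'$. Lemma 2 and (9) give
$$E|V_1-\sigma^2|\to0,\qquad E|V_2-\rho|\to0. \tag{10}$$

**Part (a).** Let $\mathbf 1$ be the constant function. Since $R_{[N]}-R_{\{2,\dots,N\}}=(\Delta^*\mathbf 1)(Z_1)$,
$$E(R_{[N]}-R_{\{2,\dots,N\}})^2\le E\|\Delta\|_{\rm op}^2. \tag{11}$$
By the Efron–Stein inequality and (S1), $\operatorname{Var}R_{[N]}\to0$.

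The empirical standard deviation is a seminorm that vanishes on constants, and $L_{S_i}(Z_i)=\xi_i+R_{S_i}$. So $\hat\sigma_K$ differs by $o_P(1)$ from the empirical standard deviation of the $\xi_i$. The latter is $(V_1-W^2/n)^{1/2}=\sigma+o_P(1)$.

**Part (b).** Applying (11) at size $n$ gives $\sqrt nE|\bar R_n-R|\to0$. Hence $\sqrt n(\hat A_n-R)=W+o_P(1)$.

By (2), $\nabla_j\xi_i=\nabla_i\nabla_j\Delta_{ij}$. Also $I-\nabla_i\nabla_j=E_i+\nabla_iE_j$, a sum of projections with orthogonal ranges. Therefore
$$E(\Delta_{ij}-\nabla_j\xi_i)^2\le E\|\Delta^*\mathbf 1\|^2+E\|\Delta\mathbf 1\|^2\le2E\|\Delta\|_{\rm op}^2=o(1/n).$$
Since $E(\nabla_j\xi_i)^2=O(1/n)$, Cauchy–Schwarz gives $E|\hat\rho-V_2|\to0$. With (10),
$$E|\hat\rho-\rho|\to0,\qquad \rho=nE[\Delta_{12}\Delta_{21}]+o(1). \tag{12}$$
The proof of (12) did not use $\liminf s>0$. Both coverage statements now follow from Slutsky's lemma. Finally, $\sigma/s\to1$ if and only if $\rho\to0$.

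**Part (c).** The event $R\in I_K$ is $|W+\sqrt n(\bar R_K-R)|\le\zeta\hat\sigma_K$. Apply (a), noting that convergence of distribution functions to $\Phi$ is uniform.

For the plug-in, $\sqrt n(\hat A_{\rm pl}-R)=W+\sqrt n(\hat A_{\rm pl}-\hat A_n)+o_P(1)$. The extra hypothesis and the seminorm property give $\hat\sigma_{\rm pl}-\hat\sigma_n=o_P(1)$, and the same argument applies. ∎

## 5. Proof of Theorem 2

We use the leave-one-out expansion of El Karoui et al. [15]. Fix $S$ with $n-3\le|S|\le n-1$, labeled so that $0,1,2\notin S$. By convexity of $\phi$, (M3) applies to $F_S$ and to all larger samples. Write $\theta=\theta_S$ and $H=\nabla^2F_S(\theta)$. Bounds of type $O_*$ multiply, by Hölder's inequality.

**Preliminaries.** By (M1), $|x|=O_*(1)$. If $v$ is independent of $x$ and $|v|=O_*(a_n)$, then
$$\langle x,v\rangle=O_*(a_n/\sqrt n). \tag{13}$$

Let $D$ be the matrix whose rows $m_l$ are the $x_i$, $i\in S$, and the $p$ standard basis vectors. It has $O(n)$ rows, and $F_S(\vartheta)=\sum_l\phi_l(\langle m_l,\vartheta\rangle)$ with $\phi_l'',\phi_l'''$ bounded.

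For a unit vector $v$, Markov's inequality gives $P(\sum_{i\in S}\langle x_i,v\rangle^2>Ct)\le2^ne^{-nt}$. A $1/2$-net of size at most $5^p$ then gives $\|D\|=O_*(1)$.

Strong convexity gives, for $S'\supseteq S$ and any $\vartheta$,
$$|\vartheta-\theta_{S'}|\le|\nabla F_{S'}(\vartheta)|/\mu. \tag{14}$$
Taking $\vartheta=0$ yields $|\theta|\le\|D\|\big(\sum_{i\in S}\phi'(0,Y_i)^2\big)^{1/2}/\mu=O_*(\sqrt n)$. Hence $\langle x_i,\theta\rangle=O_*(1)$ for $i=0,1,2$.

**Adding one point.** For a point $Z$, put $t=\langle x,\theta\rangle$, $q=x^\top H^{-1}x$ and $g=\ell'(t,Y)$. Let $\eta$ solve
$$\eta+\phi'(t+\eta q,Y)=0.$$
The left side has slope at least one in $\eta$. So the root is unique and $|\eta|\le|\phi'(t,Y)|$. A subscript $i$ denotes evaluation at $Z_i$.

Put $d_i=\theta_{S\cup\{i\}}-\theta$ and $\tilde d_i=\eta_iH^{-1}x_i$. By (13), $\langle m_l,\tilde d_1\rangle=O_*(n^{-1/2})$, uniformly in $l$. The definition of $\eta_1$ gives
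$$\nabla F_{S\cup\{1\}}(\theta+\tilde d_1)=\nabla F_S(\theta+\tilde d_1)-\nabla F_S(\theta)-H\tilde d_1=D^\top e,$$
where $|e_l|\le C\langle m_l,\tilde d_1\rangle^2$. There are $O(n)$ rows, so $|e|=O_*(n^{-1/2})$. By (14),
$$|d_1-\tilde d_1|=O_*(n^{-1/2}),\qquad |d_1|=O_*(1),\qquad \langle m_l,d_1\rangle=O_*(n^{-1/2}). \tag{15}$$

**Adding two points.** From $\nabla F_{S\cup\{1,2\}}(\theta+d_1+d_2)$, subtract
$$0=\nabla F_{S\cup\{1\}}(\theta+d_1)+\nabla F_{S\cup\{2\}}(\theta+d_2)-\nabla F_S(\theta).$$
The result is $D^\top e'+c_1x_1+c_2x_2$, where
$$|e'_l|\le C|\langle m_l,d_1\rangle\langle m_l,d_2\rangle|,\qquad |c_1|\le C|\langle x_1,d_2\rangle|,\qquad |c_2|\le C|\langle x_2,d_1\rangle|.$$
By (13) and (15), it has norm $O_*(n^{-1/2})$. So by (14),
$$d_{12}:=\theta_{S\cup\{1,2\}}-\theta-d_1-d_2\quad\text{satisfies}\quad|d_{12}|=O_*(n^{-1/2}). \tag{16}$$

**Part (a).** By (13), $\langle x_0,d_i\rangle=O_*(n^{-1/2})$ for $i=1,2$. Likewise $\langle x_0,d_1-\tilde d_1\rangle$ and $\langle x_0,d_{12}\rangle$ are $O_*(1/n)$. Taylor expansion of $\ell$ gives $L_S(Z_0)=O_*(1)$, $\Delta^{(2)}=O_*(1/n)$, and
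$$\Delta_S(Z_0,Z_1)=g_0\eta_1\,x_0^\top H^{-1}x_1+O_*(1/n)=O_*(n^{-1/2}). \tag{17}$$
This proves (3) and $\sigma=O(1)$.

For $\|u\|_{L^2(P)}\le1$, Hölder's inequality and (M1) give
$$\Big|\int ugx\,dP\Big|=\sup_{|v|=1}\int ug\langle x,v\rangle\,dP\le Cn^{-1/2}\|g\|_{L^4(P)},$$
and the same holds with $\eta$ in place of $g$. The leading kernel in (17) therefore has operator norm at most $C\|g\|_{L^4(P)}\|\eta\|_{L^4(P)}/(\mu n)$. The remainder has Hilbert–Schmidt norm $O_*(1/n)$. So $\|\Delta_S\|_{\rm op}=O_*(1/n)$, which proves (S1).

Now take $|S|=n-2$ and put $G=\int g\eta\,xx^\top dP$. By (12) and (17),
$$\rho=nE\big[g_1\eta_1g_2\eta_2(x_1^\top H^{-1}x_2)^2\big]+o(1)=nE\|H^{-1/2}GH^{-1/2}\|_{\rm HS}^2+o(1). \tag{18}$$
Thus $\liminf\rho\ge0$, and Theorem 1 completes (a).

**Part (b).** When $\ell=\phi$, the mean value theorem gives $\eta=-g/(1+\bar\phi''q)$ with $0\le\bar\phi''\le C$. Conditioning on $X_0$ and the training sample,
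$$-E\operatorname{tr}(H^{-1}G)\ge E\frac{g_0^2q_0}{1+Cq_0}\ge c_T\,E\Big[1\{|t_0|\le T\}\frac{q_0}{1+Cq_0}\Big].$$
Here $q_0\ge|x_0|^2/\|H\|$, and both $\|H\|$ and $t_0$ are $O_*(1)$. By the Paley–Zygmund inequality, $P(|x_0|^2\ge c/2)$ is bounded away from zero. For a large fixed $T$, the right side is therefore bounded away from zero.

By (18), Cauchy–Schwarz and Jensen's inequality,
$$\rho\ge\frac np\big(E\operatorname{tr}(H^{-1}G)\big)^2+o(1).$$
So $\liminf\rho>0$. Since $s^2\ge\rho$ and $\sigma=O(1)$, Theorem 1(b) gives both claims.

**Part (c).** The approximation is a variant of the Newton-step methods in [16, 17]. Let $S$ omit one or two points of $[n]$. By (15) and (16), $|\hat\theta-\theta_S|=O_*(1)$, and the coordinates of $D(\hat\theta-\theta_S)$ are uniformly $O_*(n^{-1/2})$. Bounding their maximum through moments of order at least six gives $|D(\hat\theta-\theta_S)|_\infty=O_*(n^{-1/3})$.

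Let $\hat H=\nabla^2F_S(\hat\theta)$, and let $\bar H$ be the average Hessian of $F_S$ on the segment from $\theta_S$ to $\vartheta$. Then
$$\mathcal T_S(\vartheta)-\theta_S=\hat H^{-1}(\hat H-\bar H)(\vartheta-\theta_S),$$
$$\|\hat H-\bar H\|\le C\|D\|^2\big(|D(\hat\theta-\theta_S)|_\infty+|D(\vartheta-\theta_S)|_\infty\big).$$
Starting from $\hat\theta$, the error is thus $O_*(n^{-1/3})$ after one step and $O_*(n^{-2/3})$ after two.

Each held-out loss changes by $O_*(n^{-2/3})$, and so do $\hat A_n$ and $\hat\sigma_n$. By (17), each term $n\Delta_{ij}\Delta_{ji}$ changes by $O_*(n^{-1/6})$. Finally, the average over $B$ random pairs has conditional mean $\hat\rho$ and mean squared deviation at most $n^2E\Delta_{12}^4/B=O(1/B)$. None of these changes affects the limiting coverage.

**Part (d).** By equivariance, assume $X\sim\mathcal N(0,I)$ and that $Y\sim\mathcal N(0,1)$ is independent of $X$. Take $\ell=\phi=(y-t)^2/2$ and $\psi=0$.

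A standard Gaussian $m\times p$ matrix $\Gamma$ with $m\ge p\ge2$ satisfies
$$P(\|\Gamma^\dagger\|\ge u)\le\Big(\frac{\mathrm e\sqrt m}{(m-p+1)u}\Big)^{m-p+1}$$
by [18, Proposition A.3]. This gives (M3).

The Marchenko–Pastur law and convergence of the smallest eigenvalue to $(1-\sqrt\kappa)^2$ give, in probability,
$$\frac1n\operatorname{tr}H^{-1}\to\frac{\kappa}{1-\kappa},\qquad\frac1n\operatorname{tr}H^{-2}\to\frac{\kappa}{(1-\kappa)^3}.$$
Put $\delta=\theta/\sqrt n$ and $\tau^2=1+|\delta|^2$. Given the design, $\delta\sim\mathcal N(0,H^{-1}/n)$. Chebyshev's inequality shows that $|\delta|^2$ and $q_i$ both tend to $\kappa/(1-\kappa)$. Our $O_*$ bounds allow passage to expectations below.

Given the training sample, $g=\langle X,\delta\rangle-Y$ is $\mathcal N(0,\tau^2)$. Hence $\sigma^2=E\tau^4/2\to1/(2(1-\kappa)^2)$. Also $\eta=-g/(1+q)$ and $\int g^2xx^\top dP=(\tau^2I+2\delta\delta^\top)/n$. The rank-one term contributes $O(1/n)$ to (18), so
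$$\rho=(1-\kappa)^2E\big[\tau^4n^{-1}\operatorname{tr}H^{-2}\big]+o(1)\to\frac{\kappa}{(1-\kappa)^3}.$$
Thus $s^2/\sigma^2\to(1+\kappa)/(1-\kappa)$, and Theorem 1(b) applies. ∎

## 6. Proof of Theorem 3

Let $|S|=m\asymp n$ with $0,1,2\notin S$. Let $\chi(z,z')$ indicate that $z'$ precedes the $k$th point of $S$ in the order for the query $z$. Then $|\Delta_S|\le C\chi$.

The second difference at $Z_0$ obtained by adding $Z_1,Z_2$ is at most $C\chi(Z_0,Z_1)\chi(Z_0,Z_2)$ in absolute value. This is because a point that does not enter the first $k$ when added alone does not enter when both are added.

Put $a(z)=\int\chi(z,z')P(dz')$ and $v(z')=\int\chi(z,z')P(dz)$. By exchangeability,
$$Ea(Z_0)^2=E[\chi(Z_0,Z_1)\chi(Z_0,Z_2)]=\frac{k(k+1)}{(m+1)(m+2)}. \tag{19}$$

To bound $v$, we use Stone's cone argument [19]. Partition the directions from $X_0$ into at most $6^d$ classes, each with all mutual angles below $60^\circ$. Add two classes for points with $X_j=X_0$, according to the sign of $U_j-U_0$. If $i,j$ lie in one class and $i$ is no farther from $0$ than $j$ is, then $i$ precedes $0$ in the order for $j$. So at most $(k+1)(6^d+2)$ points have $Z_0$ among their $k+1$ nearest neighbors.

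If $\chi(Z_1,Z_0)\chi(Z_2,Z_0)=1$, then both $Z_1$ and $Z_2$ have this property within the sample $S\cup\{0,1,2\}$. Exchangeability gives
$$Ev(Z_0)^2\le\frac{(k+1)^2(6^d+2)^2}{(m+1)(m+2)}. \tag{20}$$
Since $\nu\le Cv$ and the loss is bounded, (19) and (20) imply (3).

For (S1), let $t=n^{-2/3}$. The kernel $\chi(z,z')1\{a(z)\le t,\ v(z')\le t\}$ has row and column integrals at most $t$. By Schur's test, its operator norm is at most $t$. The rest of $\chi$ has expected squared Hilbert–Schmidt norm at most
$$E[a1\{a>t\}]+E[v1\{v>t\}]\le C/(n^2t).$$
Hence $E\|\Delta_S\|_{\rm op}^2=O(n^{-4/3})$, which proves spectral stability.

In the example, $R_S=2$ and $\xi_i=-2Y_iY_{{\rm nn}(i)}$, where ${\rm nn}(i)$ is the nearest neighbor of $i$. (The resulting statistic is a nearest-neighbor coincidence count, as studied by Henze [20].) Thus $\sigma^2=4$. For $i\ne j$, $E\xi_i\xi_j$ is four times the probability that $i,j$ are mutual nearest neighbors.

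Each interior spacing is smaller than both adjacent spacings with probability $1/3$. So the expected number of mutual pairs is $n/3+O(1)$, and $\rho\to8/3$. Therefore $\sigma^2/s^2\to3/5$. ∎

## 7. Sharpness and scope

Neither (S1) nor (S2) can be weakened to boundedness in Theorem 1(a). In both examples below, $K=n$ and $G,G'$ are independent standard normal variables.

**Condition (S1).** Let the $Z_i$ be fair signs and $L_S(z)=z\,n^{-1/2}\sum_{j\in S}Z_j$. Then (S2) and (S3) hold, and $n\|\Delta\|_{\rm op}^2=1$. But $W=n^{-1}(\sum_iZ_i)^2-1\Rightarrow G^2-1$.

**Condition (S2).** Let $n=m^2$ and $Z=(X,Y,U)$, where $X$ is uniform on $[m]$ and $Y,U$ are fair signs, all independent. Put
$$L_S(x,y,u)=m^{-1/2}\,y\Big(\prod_{j\in S:X_j=x}Y_j\Big)\cos\Big(\frac1m\sum_{j\in S}U_j\Big).$$
Then $R_S=0$ and $|\Delta|\le m^{-1/2}(2\cdot1\{x=x'\}+1/m)$. So (S1) and (S3) hold, and $\sum_kkw_k=O(1)$ by (2).

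Let $N_x$ be the number of points in cell $x$, and let $\pi_x$ be the product of their $Y$ values. Then
$$W=\cos\Big(\frac1m\sum_iU_i\Big)\,m^{-3/2}\sum_xN_x\pi_x+O(m^{-1/2}).$$
Given the $X_i$, the signs $\pi_x$ of nonempty cells are independent and fair. Also $E\sum_x(N_x-m)^2\le m^2$. Hence $W\Rightarrow G'\cos G$, which is not normal.

**Scope.** The results are asymptotic and give no rate. Theorem 2 does not cover nonsmooth losses or penalties, or the unpenalized logistic fit of [9]. We do not revisit the bias exponents in [1, Theorem 1] or the coverage of the oracle risk.
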